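\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{condition}{Visibility condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Thermoacoustic tomography with an analytic, removable error]{Non-iterative thermoacoustic reconstruction from reduced data with an analytic, removable error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a thermoacoustic source from measurements on a part of the boundary of a convex domain, the speed of sound being constant. For smooth caps, Eller, Hoskins and Kunyansky reconstructed the source non-iteratively up to a $C^\infty$ error of unknown size. Assuming only the visibility condition, and no smoothness of the surface, we show that a bounded filter acting on each frequency $k$ separately recovers the Radon projections with error $O(e^{-ck})$. The error in the image is therefore real-analytic, and this allows us to remove it. An explicit limit formula gives the source exactly. Alternatively, a linear system with $O(\log^d(1/\varepsilon))$ unknowns reduces the relative error to $\varepsilon$, with noise amplification independent of $\varepsilon$. The exponential rate is optimal, and we find the best exponent $c$ for a ball lying under a cap.
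\end{abstract}
\maketitle

\section{Introduction}

In thermo- and photoacoustic tomography with unit speed of sound, the pressure $u$ solves
\begin{equation}\label{E:wave}
u_{tt}=\Delta u\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=f,\quad u_t(0,\cdot)=0,
\end{equation}
where $d\ge2$. Throughout the paper $\Omega$ is a bounded open convex set, and $f$ is supported in a compact set $K\subset\Omega$. The boundary $\partial\Omega$ may have edges and corners. Detectors occupy a relatively open set $\Gamma\subset\partial\Omega$ and record
\begin{equation}\label{E:data}
g=\cA f\equiv u\big|_{(0,T)\times\Gamma},\qquad T>T_0\equiv\max\{|z-y|:z\in\bar\Gamma,\ y\in K\}.
\end{equation}

\begin{problem}
Recover $f$ from $g$ by a stable non-iterative procedure, with a norm estimate for the error.
\end{problem}

Our only assumption on $\Gamma$ is the usual condition for stability \cite{SU}.

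\begin{condition}
Each straight line that meets $K$ also meets $\Gamma$.
\end{condition}

Under conditions of this kind $f$ can be computed iteratively \cite{HN}. Convergent Neumann series are known in models with a dissipative boundary \cite{Pa}. Non-iterative results are of three types.

The first type is a parametrix \cite{PS,St,EHK,EK}. The closest to this paper is that of Eller, Hoskins and Kunyansky \cite{EHK}. There $\partial\Omega$ is smooth, $\Omega$ lies in the unit ball, $T=2$, $\Gamma$ is the cap above the plane $x_d=-2\delta$, and $K\subset\{x_d\ge0\}$. One exterior Dirichlet problem yields approximate Radon projections, and from them an image $f+\kappa$ with $\kappa\in C^\infty$. No bound on $\kappa$ is obtained. Eller and Kunyansky \cite{EK} allow a variable speed, again with a $C^\infty$ error.

The second type is the exact formula of Do and Kunyansky \cite{DK}, which needs $K$ to be considerably smaller than the visible region.

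The third is the algorithm of Kunyansky \cite{Ku}, in which plane waves are approximated on $K$ by single layer potentials on $\Gamma$, one frequency at a time. It performs well numerically. It is observed in \cite{Ku} that the approximation cannot be exact, and that no estimate of its accuracy is available for densities of controlled size.

We use a Tikhonov version of the filter of \cite{Ku} and prove the following, in a setting that contains that of \cite{EHK}.
\begin{enumerate}
\item The filter is bounded, and its error at frequency $k$ is at most $Ce^{-ck}\|f\|$. Hence $\kappa$ is real-analytic on $\R^d$, although $\Gamma$ need not even be $C^1$ (Theorem~\ref{T:main}). This also supplies the estimate missing from \cite{Ku} (Corollary~\ref{C:plane}).
\item The error can be removed without iteration. Explicit combinations of translates of the image converge to $f$. A polynomial correction of degree $N$ leaves an error $O(e^{-c_1N})\|f\|$ and is Lipschitz stable uniformly in $N$ (Theorem~\ref{T:exact}).
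\item No bounded filter that acts on each frequency separately has a superexponentially small error (Theorem~\ref{T:lower}). Let $K$ be a ball of radius $r$ whose center is at height $\rho$ above the rim of a cap, and farther than $\rho$ from $\partial\Omega$. Then the supremum of the possible exponents $c$ is $\rho\operatorname{arccosh}(\rho/r)-\sqrt{\rho^2-r^2}$ (Theorem~\ref{T:ball}).
\end{enumerate}

The main new ingredient is a stability estimate at a single frequency with an exponentially small remainder (Theorem~\ref{T:estimate}). Remainders of this kind occur in the high-frequency estimates of Rondi and Sini \cite{RS} for passing from the far field to the near field; see also \cite{Is}. Our estimate goes in the opposite direction and uses only a part of a rough surface. Its proof combines Gaussian localization, as in analytic microlocal analysis \cite{Sj}, with an argument by contradiction based on semiclassical measures, as in \cite{Bu}.

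Section~\ref{S:procedure} describes the procedure, Sections~\ref{S:trace} and~\ref{S:error} justify it, and Section~\ref{S:sharp} treats optimality. Unlabeled norms are $L^2$ norms or the corresponding operator norms. Constants $C$ do not depend on $f$, $k$ or $N$.

\section{Non-iterative reconstruction procedure}\label{S:procedure}

\subsection{Projections and data in the frequency domain}
Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and let $\mathcal Rf(\omega,p)$ be the integral of $f$ over the plane $x\cdot\omega=p$. Then $\hat f(k\omega)$ is the Fourier transform of $\mathcal Rf(\omega,\cdot)$. For $k>0$ put
\[
B_kf(\omega)=\frac{k^{(d-1)/2}}{(2\pi)^{d/2}}\hat f(k\omega),\qquad
\cH_ka(x)=\frac{k^{(d-1)/2}}{(2\pi)^{d/2}}\int_{\Sp}e^{ikx\cdot\omega}a(\omega)\,d\omega .
\]
Thus $B_kf$ is the component of frequency $k$ of the Radon projections. The map $f\mapsto(B_kf)_{k>0}$ is unitary from $L^2(\R^d)$ onto $L^2((0,\infty)\times\Sp)$, and $f=\int_0^\infty\cH_kB_kf\,dk$. By \cite[Theorem 7.1.26]{Ho} and scaling,
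\begin{equation}\label{E:AH}
\|\cH_ka\|^2_{L^2(B(0,R))}\le CR\|a\|^2,\qquad k,R>0 .
\end{equation}
By duality, the operators $B_k$ are uniformly bounded on $L^2(K)$.

Define
\[
E_+(x)=\frac k4\Big(\frac k{2\pi|x|}\Big)^{(d-2)/2}H^{(1)}_{(d-2)/2}(k|x|),\qquad E_-=\overline{E_+},\qquad U_\pm=E_\pm*f .
\]
Here $E_+$ is $-ik$ times the outgoing fundamental solution of $-\Delta-k^2$. Since $u=\cos(t\sqrt{-\Delta})f$, we have
\begin{equation}\label{E:U}
U_\pm(x)=\int_0^\infty u(t,x)e^{\pm ikt}dt,\qquad (\Delta+k^2)U_+=ikf,\qquad U_++U_-=\pi\cH_kB_kf .
\end{equation}
Set
\[
A_kf=(U_+|_\Gamma,\,U_-|_\Gamma)\in L^2(\Gamma)^2 .
\]
Both $A_k$ and $B_k$ are defined on all compactly supported distributions whose support avoids $\bar\Gamma$. Their adjoints and operator norms always refer to the domain $L^2(K)$.

\subsection{Extension of the data in time}
For odd $d$, Huygens' principle gives $u=0$ on $\Gamma$ for $t>T_0$. For even $d$, the late data are determined by the early data \cite{FHR,DH}. We use this fact in the following form.

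\begin{lemma}\label{L:time}
Let $d$ be even and $\tau=(T_0+T)/2$. For $z\in\Gamma$ and $t\ge T$,
\begin{equation}\label{E:ext}
u(t,z)=-\frac{2t}{\pi\sqrt{t^2-\tau^2}}\int_0^\tau\frac{\sqrt{\tau^2-s^2}}{t^2-s^2}\,u(s,z)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $u(\cdot,z)$ is smooth for $t>T_0$, mollification reduces the claim to smooth $f$. By \eqref{E:U}, the even extension of $u(\cdot,z)$ has Fourier transform
\[
\pi(2\pi)^{-d}|k|^{d-1}\int\!\!\int_{\Sp}e^{ik(z-y)\cdot\omega}f(y)\,d\omega\,dy .
\]
Multiplied by $\operatorname{sgn}k$, this is an odd entire function of exponential type at most $T_0$, rapidly decreasing on $\R$. By the Paley--Wiener theorem, $u(t,z)=\mathrm{p.v.}\int v(s)(t-s)^{-1}ds$ with $v$ smooth, odd and supported in $[-T_0,T_0]$.

The function $\sqrt{\zeta^2-\tau^2}\int v(s)(\zeta-s)^{-1}ds$ is bounded and holomorphic off $[-\tau,\tau]$, and is $O(1/\zeta)$ at infinity. So it is the Cauchy integral of its jump $2i\sqrt{\tau^2-s^2}\,u(s,z)$. Taking $\zeta=t$ and using evenness gives \eqref{E:ext}.
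\end{proof}

We extend any $g\in L^2((0,T)\times\Gamma)$ to $t\ge T$, by zero if $d$ is odd and by \eqref{E:ext} if $d$ is even. The kernel in \eqref{E:ext} is $O(t^{-2})$, so the extension is bounded in $L^2$. Let $\hat g(k)$ be the pair $\int_0^\infty g(t,\cdot)e^{\pm ikt}dt$. Then
\begin{equation}\label{E:ghat}
\int_0^\infty\|\hat g(k)\|^2dk\le C\|g\|^2,\qquad\text{and}\quad \hat g(k)=A_kf\quad\text{if }g=\cA f .
\end{equation}

\subsection{Reconstruction from reduced data}
Call $c>0$ \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{E:estimate}
\|B_kf\|\le C\big(\|A_kf\|+e^{-ck}\|f\|\big)\qquad\text{for all }k>0,\ f\in L^2(K).
\end{equation}
Theorem~\ref{T:estimate} shows that all small $c$ are admissible. Fix an admissible $c$ and define the filter
\begin{equation}\label{E:filter}
M_k=B_kA_k^*\big(A_kA_k^*+e^{-2ck}I\big)^{-1}:\ L^2(\Gamma)^2\to L^2(\Sp).
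\end{equation}
The operator $A_kA_k^*$ acts on $\Gamma$, and its $2\times2$ kernel has entries $\int_KE_\pm(z-y)\overline{E_{\pm'}(z'-y)}\,dy$. So the exterior problem of \cite{EHK}, which amounts to one boundary integral equation on $\partial\Omega$ for each frequency, is replaced by one positive definite integral equation on $\Gamma$ for each frequency. The filter is continuous in $k$ and independent of the data.

The reconstruction has three steps.
\begin{enumerate}
\item Extend $g$ in time and compute $\hat g(k)$.
\item Compute the approximate projections $M_k\hat g(k)$.
\item Invert the Radon transform: $\tilde f=\cP g\equiv\int_0^\infty\cH_kM_k\hat g(k)\,dk$.
\end{enumerate}

\subsection{Removal of the error}\label{S:removal}
Either of the following corrections can serve as a fourth step.

\subsubsection{An explicit formula}
Let $D=\operatorname{diam}\Omega$, $\gamma=\pi/(2c)$, and $h_j=D(1+j/N)$ for $1\le j\le N$. For $x\in K$ set
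\begin{equation}\label{E:shift}
f_N(x)=\tilde f(x)+\sum_{j=1}^Nw_j\tilde f(x+h_je_1),\qquad
w_j=-\frac1{\cosh\gamma h_j}\prod_{i\ne j}\frac{\tanh\gamma h_i}{\tanh\gamma(h_i-h_j)} .
\end{equation}

\subsubsection{A polynomial correction}
Fix an open cube $Q\supset K$. For $v\in L^2(Q)$ let $\cK v$ be the restriction to $Q$ of $(\cP\cA-I)(1_Kv)$. Among polynomials $P$ of degree at most $N$ in each variable, let $P_N$ minimize
\begin{equation}\label{E:lsq}
\|P-\cK(\tilde f-P)\|^2_{L^2(Q)}+\|P-\tilde f\|^2_{L^2(Q\setminus K)},
\end{equation}
and set $f_N^\sharp=(\tilde f-P_N)|_K$. Finding $P_N$ is a linear system with $(N+1)^d$ unknowns, whose matrix does not depend on the data.

\section{The Dirichlet trace of a wave at a fixed frequency}\label{S:trace}

We begin with the geometry. For $y\in\Omega$ and $\omega\in\Sp$, let $z_\pm(y,\omega)$ be the point where the ray $y\pm s\omega$, $s>0$, meets $\partial\Omega$. By convexity this point is unique and depends continuously on $(y,\omega)$. Since $\Gamma$ is open and $K\times\Sp$ is compact, there is $\delta>0$ such that
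\[
K_1=\{y:\dist(y,K)\le\delta\}
\]
lies in $\Omega$ and still satisfies the visibility condition. Adding finitely many bump functions, we obtain $\psi\in C_0^\infty(\R^d)$ with
\begin{equation}\label{E:psi}
\psi\ge0,\qquad\supp\psi\cap\partial\Omega\subset\Gamma,\qquad\psi(z_+)+\psi(z_-)\ge1\quad\text{on }K_1\times\Sp .
\end{equation}

Fix $z_0\in\partial\Omega$ and put $\eta=\delta/(12D)$. Let $\Theta_j$ be the closed $j\eta$-neighborhood in $\R^d$ of the set $\{(z_0-y)/|z_0-y|:y\in K\}$. Choose an open ball $V$ centered at $z_0$, of radius less than $\delta/2$, whose closure avoids the convex hull of $K_1$. Take it so small that $(x-y)/|x-y|\in\Theta_1$ for all $x\in V$ and $y\in K$. Then
\begin{equation}\label{E:ray}
x\in V,\ \xi\in\Theta_6\quad\Longrightarrow\quad x-s\xi\in K_1\ \text{ for some }s>0 .
\end{equation}
Indeed, for a suitable $y\in K$ and $s=|z_0-y|$ we have $|x-s\xi-y|\le\delta/2+6\eta D=\delta$.

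Two consequences of \eqref{E:ray} are
\begin{equation}\label{E:chord}
\Theta_6\cap(-\Theta_6)=\emptyset,\qquad
\frac{z-z'}{|z-z'|}\notin\Theta_6\quad\text{for distinct }z,z'\in V\cap\partial\Omega .
\end{equation}
If the first failed, $z_0$ would lie between two points of $K_1$. If the second failed, a ray from $K_1$ would meet $\partial\Omega$ twice.

Choose a smooth $\beta$ with $0\le\beta\le1$, equal to $1$ on $\Theta_2$ and supported in $\Theta_3$. Put
\[
\beta_k^\pm(\omega)=\Big(\frac k{2\pi}\Big)^{d/2}\int\beta(\pm\xi)e^{-k|\omega-\xi|^2/2}d\xi .
\]
Then $0\le\beta_k^\pm\le1$, and $\beta_k^\pm(\omega)\to\beta(\pm\omega)$ uniformly as $k\to\infty$. The next lemma expresses $U_+$ and $U_-$ separately through $B_kf$.

\begin{lemma}\label{L:split}
There are $c,C>0$ such that for $k\ge1$, $f\in L^2(K)$ and $|\alpha|\le1$,
\[
\sup_V\big|\partial^\alpha\big(U_\pm-\pi\cH_k(\beta_k^\pm B_kf)\big)\big|\le Ce^{-ck}\|f\| .
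\]
\end{lemma}

\begin{proof}
Let $E=E_++E_-$. By \eqref{E:U}, $E(x)=\pi(2\pi)^{-d}k^{d-1}\int_{\Sp}e^{ikx\cdot\omega}d\omega$. Computing a Gaussian integral, we find that $\pi\cH_k(\beta_k^+B_kf)=F*f$, where
\[
F(x)=\Big(\frac k{2\pi}\Big)^d\int\beta(\xi)\int e^{-ik\xi\cdot v-k|v|^2/2}E(x+v)\,dv\,d\xi .
\]
The kernel for the other sign is $\bar F$. So it suffices to show that $F-E_+$ and its gradient are $O(e^{-ck})$ on $V-K$. Let $x\in V-K$ and $\theta=x/|x|\in\Theta_1$.

Let $r>0$ be small. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|v|\le r$ and supported in $|v|\le2r$. Define
\[
W_\pm(\xi)=\int\chi(v)e^{-ik\xi\cdot v-kv\cdot v/2}E_\pm(x+v)\,dv .
\]
Inserting $\chi$ into the formula for $F$ changes it by $O(k^Ce^{-kr^2/4})$. Fourier inversion gives $E_+(x)=(k/2\pi)^d\int W_+\,d\xi$. Hence
\begin{equation}\label{E:FE}
F(x)-E_+(x)=\Big(\frac k{2\pi}\Big)^d\int\big(\beta W_--(1-\beta)W_+\big)d\xi+O(k^Ce^{-kr^2/4}).
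\end{equation}
We have $W_-(\xi)=\overline{W_+(-\xi)}$. Moreover $|\xi-\theta|\ge\eta$ where $\beta(\xi)\ne1$, and by \eqref{E:chord} $|-\xi-\theta|\ge\eta$ where $\beta(\xi)\ne0$. It is therefore enough to prove that, for some $c'>0$,
\begin{equation}\label{E:W}
|W_+(\xi)|\le Ck^Ce^{-c'k}(1+|\xi|)^{-d-1}\qquad\text{if }|\xi-\theta|\ge\eta .
\end{equation}

The set $V-K$ is bounded and stays away from $0$. On a fixed complex neighborhood of it $E_+$ is holomorphic, and the large argument asymptotics of the Hankel function give
\begin{equation}\label{E:hankel}
|\partial^\alpha E_+(\zeta)|\le C_\alpha k^{|\alpha|+(d-1)/2}e^{-k\im\sqrt{\zeta\cdot\zeta}}\qquad\text{for all }\alpha .
\end{equation}
For real $v,w$ with $|v|,|w|\le r$, Taylor's formula gives
\[
\im\sqrt{(x+v+iw)\cdot(x+v+iw)}\ge\theta\cdot w-C_1r|w|,
\]
with $C_1$ independent of $r$.

Put $e=(\theta-\xi)/|\theta-\xi|$. In $W_+$, deform the contour from $v$ to $v+iw$, where $w=r\chi(2v)e$. Cauchy's theorem in the variable along $e$ allows this, since $\chi(v)=1$ wherever $w\ne0$. The Jacobian is bounded. On the new contour the integrand is at most $Ck^{(d-1)/2}e^{k\Phi}$, where
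\[
\Phi=(\xi-\theta)\cdot w+C_1r|w|+\tfrac12|w|^2-\tfrac12|v|^2\le-\tfrac12\eta|w|-\tfrac12|v|^2,
\]
provided that $(2C_1+1)r\le\eta$. At each point either $|v|\ge r/2$ or $|w|=r$. Thus $|W_+(\xi)|\le Ck^Ce^{-2c'k}$ with $2c'=\min(r^2/8,\eta r/2)$.

Integration by parts on the real contour gives $|W_+(\xi)|\le Ck^C(1+|\xi|)^{-2d-2}$. The geometric mean of the two bounds is \eqref{E:W}. By \eqref{E:hankel}, the same proof applies to the first derivatives of $E_+$. Decreasing the exponent absorbs the powers of $k$.
\end{proof}

Cover $\partial\Omega$ by finitely many such balls $V$, and let $X$ be their union. For the rest of this section $c$ is the smallest of the corresponding exponents. Multiplying $\psi$ by a cutoff equal to $1$ near $\partial\Omega$, we may assume that $\supp\psi\subset X$.

\begin{lemma}\label{L:trace}
For $k\ge1$ and $f\in L^2(K)$,
\[
\|U_\pm\|_{L^2(\partial\Omega)}+k^{-1}\|\nabla U_\pm\|_{L^2(\partial\Omega)}\le C\big(\|B_kf\|+e^{-ck}\|f\|\big).
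\]
\end{lemma}

\begin{proof}
We have $\nabla\cH_ka=ik\cH_k(\omega a)$. By Lemma~\ref{L:split} it suffices to bound $a\mapsto\cH_k(\beta_k^+a)$ from $L^2(\Sp)$ to $L^2(V\cap\partial\Omega)$, uniformly in $k$. The other sign is symmetric.

Let $\tilde\beta$ be real and smooth, equal to $1$ on $\Theta_4$ and supported in $\Theta_5$. The function $(1-\tilde\beta)\beta_k^+$ is exponentially small, so we need only bound the operator $Ya=\cH_k(\tilde\beta a)|_{V\cap\partial\Omega}$. The kernel of $YY^*$ is
\[
(2\pi)^{-d}k^{d-1}\int_{\Sp}e^{ik(z-z')\cdot\omega}\tilde\beta(\omega)^2d\omega .
\]
By \eqref{E:chord}, the critical points $\pm(z-z')/|z-z'|$ of the phase are at distance at least $\eta$ from $\supp\tilde\beta$. Integration by parts bounds the kernel by $Ck^{d-1}(1+k|z-z'|)^{-d}$. The area of $\partial\Omega\cap B(z,s)$ is at most $Cs^{d-1}$, so Schur's test gives $\|YY^*\|\le C$.
\end{proof}

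For $k\le1$ the kernels $E_\pm(z-y)$ are bounded on $\partial\Omega\times K$. Together with Lemma~\ref{L:trace} and Plancherel's theorem, this shows that $\cA:L^2(K)\to L^2((0,T)\times\Gamma)$ is bounded.

\begin{theorem}\label{T:estimate}
Under the visibility condition, the exponent $c$ just chosen is admissible. That is, estimate \eqref{E:estimate} holds.
\end{theorem}

\begin{proof}
Suppose not. Then there are sequences $k=k_j$ and $f=f_j$ such that, with $a=B_kf$,
\begin{equation}\label{E:contra}
\|a\|=1,\qquad\|A_kf\|\to0,\qquad e^{-ck}\|f\|\to0 .
\end{equation}
Since the $B_k$ are uniformly bounded, $\|f\|\ge1/C$, and hence $k\to\infty$. The norms $\|f\|$ may grow exponentially, but Lemmas~\ref{L:split} and~\ref{L:trace} keep $U_\pm$ bounded near $\partial\Omega$. We compare the fluxes of the currents
\[
J_\pm=k^{-1}\im(\overline{U_\pm}\nabla U_\pm)
\]
through $\partial\Omega$ and through $\Gamma$. Let $n$ be the outer normal, which exists almost everywhere.

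\emph{Step 1: two fluxes.} By \eqref{E:U}, $\operatorname{div}J_+=\operatorname{Re}(\overline{U_+}f)$. The kernel $E_+$ is even, with real part $(E_++E_-)/2$. Therefore
\begin{equation}\label{E:total}
\int_{\partial\Omega}J_+\cdot n=\operatorname{Re}\int\overline{U_+}f=\frac12\int(U_++U_-)\bar f=\frac\pi2\|a\|^2=\frac\pi2 .
\end{equation}
On the other hand, \eqref{E:psi}, \eqref{E:contra} and Lemma~\ref{L:trace} give
\begin{equation}\label{E:partial}
\Big|\int_{\partial\Omega}\psi J_\pm\cdot n\Big|\le C\|U_\pm\|_{L^2(\Gamma)}\,k^{-1}\|\nabla U_\pm\|_{L^2(\partial\Omega)}\to0 .
\end{equation}

\emph{Step 2: a measure on lines.} The functions $\pi\cH_ka$ solve the homogeneous Helmholtz equation and satisfy \eqref{E:AH}. Along a subsequence they have a semiclassical measure $\mu\ge0$. It is carried by $\R^d\times\Sp$ and is invariant under the maps $(x,\omega)\mapsto(x+s\omega,\omega)$; see \cite[Chapter 5]{Zw}. In particular, for $\varphi\in C_0^\infty(\R^d)$ and $m_1,m_2\in C^\infty(\Sp)$,
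\begin{equation}\label{E:mu}
\pi^2\int\varphi\,\cH_k(m_1a)\overline{\cH_k(m_2a)}\,dx\to\int\varphi(x)m_1(\omega)\overline{m_2(\omega)}\,d\mu .
\end{equation}
By invariance, $d\mu=d\lambda\,ds$, where $\lambda$ is a measure on oriented lines and $ds$ is arc length. Let $\mathcal L$ be the compact set of oriented lines that meet $K_1$, and put
\[
O_\pm=\{(y+s\omega,\omega):y\in K_1,\ \omega\in\Sp,\ \pm s>0\},\qquad\mu_\pm=1_{O_\pm}\mu .
\]
The sets $O_+$ and $O_-$ are disjoint over $X$, because $X$ avoids the convex hull of $K_1$.

\emph{Step 3: the limits of the currents.} By Lemma~\ref{L:split}, \eqref{E:AH} and \eqref{E:contra}, in each $L^2(V)$ we have
\begin{equation}\label{E:local}
U_\pm=\pi\cH_k\big(\beta(\pm\omega)a\big)+o(1),\qquad
k^{-1}\nabla U_\pm=i\pi\cH_k\big(\omega\beta(\pm\omega)a\big)+o(1).
\end{equation}
Recall that $U_++U_-=\pi\cH_ka$. So \eqref{E:mu}, with $m_1=m_2=1-\beta(\omega)-\beta(-\omega)$, shows that $\beta(\omega)+\beta(-\omega)=1$ holds $\mu$-almost everywhere over $V$.

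The two summands have disjoint supports, so one of them is $1$ and the other is $0$. By \eqref{E:ray}, $\beta(\pm\omega)=1$ implies $(x,\omega)\in O_\pm$. Hence $\beta(\pm\omega)=1_{O_\pm}$ holds $\mu$-almost everywhere over $V$. Now \eqref{E:mu}, \eqref{E:local} and a partition of unity give, for $\varphi\in C_0^\infty(X)$,
\begin{equation}\label{E:weak}
\int\varphi J_\pm\,dx\to\int\varphi\,\omega\,d\mu_\pm,\qquad
\int\varphi\,\frac{|U_\pm|^2+k^{-2}|\nabla U_\pm|^2}2\,dx\to\int\varphi\,d\mu_\pm .
\end{equation}
Each line in $\mathcal L$ meets $\partial\Omega$ in only two points, so $\mu_\pm(\partial\Omega\times\Sp)=0$. The density in the second limit dominates $|J_\pm|$. Therefore the first limit remains valid with $\varphi$ replaced by $1_\Omega\varphi$.

\emph{Step 4: conclusion.} In $X$ we have $\operatorname{div}J_\pm=0$. For $\varphi\in C_0^\infty(X)$, the divergence theorem in the Lipschitz domain $\Omega$ gives
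\[
\int_{\partial\Omega}\varphi J_\pm\cdot n=\int_\Omega\nabla\varphi\cdot J_\pm\,dx
\to\int_{\Omega\times\Sp}\omega\cdot\nabla\varphi\,d\mu_\pm=\pm\int_{\mathcal L}\varphi(z_\pm)\,d\lambda .
\]
In the last step we integrated along each line between a point of $K_1$, where $\varphi=0$, and the point $z_\pm$.

Taking $\varphi=1$ near $\partial\Omega$ and using \eqref{E:total}, we get $\lambda(\mathcal L)=\pi/2$. Taking $\varphi=\psi$ and using \eqref{E:partial} and \eqref{E:psi}, we get
\[
0=\int_{\mathcal L}\big(\psi(z_+)+\psi(z_-)\big)d\lambda\ge\lambda(\mathcal L)=\frac\pi2,
\]
which is a contradiction.
\end{proof}

\section{The reconstruction error and its removal}\label{S:error}

From now on $c$ is any admissible exponent.

\begin{theorem}\label{T:main}
Under the visibility condition, the filter \eqref{E:filter} satisfies
\begin{equation}\label{E:M}
\|M_k\|\le C,\qquad\|M_kA_k-B_k\|\le Ce^{-ck},\qquad k>0 .
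\end{equation}
The operator $\cP:L^2((0,T)\times\Gamma)\to L^2(\R^d)$ is bounded. For $f\in L^2(K)$, the error $\kappa=\cP\cA f-f$ obeys
\begin{equation}\label{E:kappa}
\|e^{b|\xi|}\hat\kappa\|\le C_b\|f\|\qquad\text{for all }b<c .
\end{equation}
In particular, $\kappa$ extends holomorphically to the tube $|\im x|<c$. The same extension exists if $f$ is any distribution supported in the interior of $K$.
\end{theorem}

Since $K$ may be replaced by $K_1$, the last statement covers all distributions with visible support, and in particular all the sources considered in \cite{EHK}.

\begin{proof}
Put $Y=(A_k^*A_k+e^{-2ck}I)^{-1/2}$. Estimate \eqref{E:estimate} gives $\|B_kY\|\le C$. The spectral theorem gives $\|YA_k^*\|\le1$ and $\|Y\|\le e^{ck}$. Since
\[
M_k=B_kY^2A_k^*,\qquad B_k-M_kA_k=e^{-2ck}B_kY^2,
\]
we obtain \eqref{E:M}. Boundedness of $\cP$ follows from \eqref{E:ghat}. Moreover $B_k\kappa=(M_kA_k-B_k)f$, and integration in $k$ gives \eqref{E:kappa}.

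For a unit vector $\phi\in L^2(\Sp)$, consider the response to a point source,
\begin{equation}\label{E:residual}
r_\phi(y)=\langle(B_k-M_kA_k)\delta_y,\phi\rangle,\qquad y\notin\bar\Gamma .
\end{equation}
It solves $(\Delta+k^2)r_\phi=0$, and $\int r_\phi f=\langle(B_k-M_kA_k)f,\phi\rangle$. Hence $\|r_\phi\|_{L^2(K)}\le Ce^{-ck}$. By interior elliptic estimates, each derivative of $r_\phi$ is $O((1+k)^me^{-ck})$ on compact subsets of the interior of $K$, for some $m$. So for a distribution $f$ supported there, $\|B_k\kappa\|\le C_f(1+k)^me^{-ck}$ with $m$ depending on $f$. This gives the extension.
\end{proof}

\begin{corollary}\label{C:plane}
For every $k\ge1$ and $\omega\in\Sp$ there are densities $\sigma_\pm$ with $\|\sigma_\pm\|_{L^2(\Gamma)}\le C$ and
\[
\Big\|e^{-ik\omega\cdot y}-\sum_\pm\int_\Gamma E_\pm(z-y)\sigma_\pm(z)\,dz\Big\|_{L^2(K)}\le Ce^{-ck}.
\]
\end{corollary}

For $d=2$, this means densities of norm $O(k)$ against the Bessel kernels $J_0$ and $Y_0$. That is the growth found in \cite{Ku} for a full circle, and imposed there for an arc.

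\begin{proof}
By Taylor's formula, $\omega\mapsto\hat f(k\omega)$ is uniformly within $Ce^{-(c+1)k}\|f\|$ of a polynomial of degree $O(k)$. Such polynomials satisfy $\sup_{\Sp}|P|\le Ck^{(d-1)/2}\|P\|_{L^2(\Sp)}$. Hence $|\hat f(k\omega)|\le C\|B_kf\|+Ce^{-ck}\|f\|$.

Thus \eqref{E:estimate} holds with the functional $f\mapsto\hat f(k\omega)$ in place of $B_k$, and so does \eqref{E:M}. The resulting filter is a functional on $L^2(\Gamma)^2$, and we take for $\sigma_\pm$ the densities representing it.
\end{proof}

Outside $K$ the error $\kappa$ equals $\tilde f$, so it is known there. Its analyticity lets us apply two classical devices: a Carleman-type continuation formula (compare \cite{Ai}), and a least squares projection method.

\begin{theorem}\label{T:exact}
Assume the visibility condition. Let $f\in L^2(K)$, and let $f_N$ and $f_N^\sharp$ be computed from arbitrary data $g\in L^2((0,T)\times\Gamma)$. Put $q=\tanh2\gamma D<1$ and $\Lambda=2e/\tanh\gamma D$. There are $C,c_1>0$ such that for all $N\ge1$,
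\begin{align}
\|f_N-f\|_{L^2(K)}&\le Cq^N\|f\|+C\Lambda^N\|g-\cA f\|,\label{E:fN}\\
\|f_N^\sharp-f\|_{L^2(K)}&\le Ce^{-c_1N}\|f\|+C\|g-\cA f\|.\label{E:fsharp}
\end{align}
In an orthonormal basis, the linear system for $P_N$ has condition number bounded independently of $N$. In particular, exact data give $f=\lim f_N=\lim f_N^\sharp$, and $\|f\|\le C\|\cA f\|$.
\end{theorem}

\begin{proof}
\emph{The explicit formula.} Let $\Pi(\zeta)=\prod_j\tanh\gamma(h_j-\zeta)$. In the strip $|\im\zeta|\le c/2=\pi/(4\gamma)$ this function is holomorphic, and its only zeros are the simple zeros $h_j$. It has modulus $1$ on the boundary of the strip, and $0<\Pi(0)\le q^N$. For real $s$, the function
\[
\frac{\gamma\,\Pi(0)\,e^{is\zeta}}{\Pi(\zeta)\sinh\gamma\zeta}
\]
has residue $1$ at $0$ and residue $w_je^{ish_j}$ at $h_j$. Integrate it over the boundary of the strip and use $|\sinh(x\pm i\pi/4)|\ge e^{|x|}/2$. For $p_N(s)=1+\sum_jw_je^{ish_j}$ this gives
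\[
|p_N(s)|\le2q^Ne^{c|s|/2}.
\]
Since $h_j>D$, we have $f(x+h_je_1)=0$ for $x\in K$. So for exact data, $f_N-f$ is the restriction to $K$ of the function with Fourier transform $p_N(\xi_1)\hat\kappa(\xi)$. By \eqref{E:kappa}, its norm is at most $Cq^N\|f\|$.

Concavity gives $|\tanh\gamma(h_i-h_j)|\ge N^{-1}|i-j|\tanh\gamma D$. Hence
\[
\sum_j|w_j|\le\Big(\frac N{\tanh\gamma D}\Big)^{N-1}\sum_{j=1}^N\frac1{(j-1)!\,(N-j)!}
=\Big(\frac2{\tanh\gamma D}\Big)^{N-1}\frac{N^N}{N!}\le\Lambda^N .
\]
Now \eqref{E:fN} follows from linearity and the boundedness of $\cP$.

\emph{The polynomial correction.} For $v\in L^2(Q)$ put
\[
Zv=(v+\cK v,\ v|_{Q\setminus K}),\qquad Z_0v=(\cK v,\ v|_{Q\setminus K}).
\]
The functional \eqref{E:lsq} equals $\|ZP-Z_0\tilde f\|^2$. By \eqref{E:kappa}, $\cK$ is compact and its range consists of real-analytic functions.

If $Zv=0$, then $v=-\cK v$ is analytic and vanishes on the nonempty open set $Q\setminus K$, so $v=0$. Since $\|v\|\le\|Zv\|+\|\cK v\|$, injectivity and compactness give $\|v\|\le C\|Zv\|$. This proves the claim about the condition number. It also gives $\|P_N\|\le C\|\tilde f\|$, so the linear maps $g\mapsto f_N^\sharp$ are uniformly bounded.

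For exact data, $\kappa=\cK f$ on $Q$ and $\tilde f=f+\kappa$, so $Z\kappa=Z_0\tilde f$. By minimality, $\|P_N-\kappa\|\le C\|P-\kappa\|$ in $L^2(Q)$ for every competing polynomial $P$. By \eqref{E:kappa}, $|\kappa|\le C\|f\|$ in the tube $|\im x|\le c/2$. Its truncated Chebyshev expansion on $Q$ therefore has error at most $Ce^{-c_1N}\|f\|$.

Since $f_N^\sharp-f=(\kappa-P_N)|_K$, this proves \eqref{E:fsharp}. Finally, take $g=0$ and let $N\to\infty$ to get $\|f\|\le C\|\cA f\|$.
\end{proof}

\section{Optimality of the exponential rate}\label{S:sharp}

Any family of operators satisfying \eqref{E:M} implies \eqref{E:estimate}. So the supremum $c_*$ of the admissible exponents is the best rate among all uniformly bounded filters that treat each frequency separately.

\subsection{A lower bound for general geometry}
One might hope for a filter whose error decays faster than every exponential. The next theorem rules this out, even for filters of exponentially large norm. It is a quantitative form of the observation in \cite{Ku} that the error cannot vanish.

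\begin{theorem}\label{T:lower}
Suppose that $K$ has interior points and $\bar\Gamma\ne\partial\Omega$. There is $C_0$ such that for all large $k$, every operator $M:L^2(\Gamma)^2\to L^2(\Sp)$ with $\|M\|\le e^k$ satisfies
\[
\|MA_k-B_k\|\ge e^{-C_0k}.
\]
In particular, $c_*<\infty$.
\end{theorem}

\begin{proof}
We first construct a source outside $\Omega$ that is almost silent on $\Gamma$. Let $\bar\Omega\subset B(0,R)$. Let $\chi$ be smooth, equal to $0$ for $|x|\le R+1$ and to $1$ for $|x|\ge R+2$. For a large constant $L$ and $l=\lceil Lk\rceil$, put
\[
G=(ik)^{-l}(\partial_1+i\partial_2)^l,\qquad v=GE_+,\qquad f_0=(ik)^{-1}(\Delta+k^2)(\chi v).
\]
The function $f_0$ is supported in the shell $\Sigma=\{R+1\le|x|\le R+2\}$. Cauchy's estimates, applied with the bound \eqref{E:hankel} on a complex neighborhood of $\Sigma$, give
\[
\|f_0\|_{L^1}\le C^l(l+1)!\,k^{-l}e^{Ck}\le e^{C'k}.
\]

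We have $f_0=G\delta_0+(ik)^{-1}(\Delta+k^2)((\chi-1)v)$, and $(\chi-1)v$ has compact support. It follows that
\[
\hat f_0(k\omega)=(\omega_1+i\omega_2)^l,\qquad E_+*f_0=\chi v .
\]
Since $\int_{\Sp}(\omega_1^2+\omega_2^2)^ld\omega\ge C^{-1}l^{-(d-2)/2}$, we get $\|B_kf_0\|\ge1$ for large $k$.

On $\Gamma$ we have $E_+*f_0=0$, and so $E_-*f_0=\pi\cH_kB_kf_0$ there. The spherical harmonic $(\omega_1+i\omega_2)^l$ is orthogonal to all polynomials of degree less than $l$. Taylor's formula for $e^{ikz\cdot\omega}$ therefore gives
\[
\|A_kf_0\|\le Ck^{d-1}(kR)^l/l!\le e^{-2k},
\]
once $L$ is fixed large enough and $k$ is large.

Let $\varepsilon=\|MA_k-B_k\|$ and $\phi=B_kf_0/\|B_kf_0\|$. Define $r_\phi$ by \eqref{E:residual}, with $M$ in place of $M_k$. Then $|\int r_\phi f_0|\ge1-e^{-k}$, so $\sup_\Sigma|r_\phi|\ge\frac12e^{-C'k}$. Also $\|r_\phi\|_{L^2(K)}\le\varepsilon$, and $|r_\phi|\le Ce^{2k}$ on each compact subset of $\R^d\setminus\bar\Gamma$.

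Since $\bar\Gamma\ne\partial\Omega$, the set $(\R^d\setminus\bar\Gamma)\times\R$ is connected. The function $r_\phi(y)e^{ks}$ is harmonic in it. We use the three-ball inequality for harmonic functions $w$ and concentric balls $B\Subset B'\Subset B''$ (see \cite{ARRV}):
\[
\|w\|_{L^2(B')}\le C\|w\|_{L^2(B)}^{\vartheta}\|w\|_{L^2(B'')}^{1-\vartheta},\qquad 0<\vartheta<1 .
\]
Apply it along finitely many fixed chains of balls leading from the interior of $K\times\R$ to $\Sigma\times\{0\}$. For $\varepsilon\le1$ this yields $\sup_\Sigma|r_\phi|\le e^{Ck}\varepsilon^{\vartheta'}$, with $\vartheta'>0$ independent of $k$ and $M$. Comparing with the lower bound proves the theorem.
\end{proof}

\subsection{The best exponent for a ball under a cap}
In the geometry of \cite{EHK} we can compute $c_*$ when $K$ is a ball. Put
\[
S(x,\nu)=\int_x^\infty\big(\nu^2/t^2-1\big)_+^{1/2}dt .
\]
This function is homogeneous of degree one and vanishes for $x\ge\nu$.

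\begin{theorem}\label{T:ball}
Let $0\in\Omega$ and $0<r<\rho<R=\dist(0,\partial\Omega)$. Let $K=\bar B(0,r)$ and $\Gamma=\{z\in\partial\Omega:z_d>-\rho\}$. Then
\[
c_*=S(r,\rho)=\rho\operatorname{arccosh}(\rho/r)-\sqrt{\rho^2-r^2}.
\]
\end{theorem}

\begin{proof}
Write $\nu=l+(d-2)/2$, and let $a_l$ be the component of $a=B_kf$ in spherical harmonics of degree $l$. On sources of angular degree $l$ supported in $\bar B(0,s)$, the operator $B_k$ maps onto these harmonics. It has there the single nonzero singular value $\sigma_\nu(s)$, where
\[
\sigma_\nu(s)^2=k\int_0^sJ_\nu(kt)^2\,t\,dt .
\]
If $f$ is supported in $\bar B(0,s)$ and $|x|>s$, the addition theorem gives
\begin{equation}\label{E:multipole}
U_\pm(x)=\frac\pi2k^{1/2}|x|^{-(d-2)/2}\sum_{l\ge0}i^lH^{(1,2)}_\nu(k|x|)\,a_l(x/|x|).
\end{equation}
So $A_kf$ depends only on $B_kf$ when $s<R$. The uniform asymptotics of Bessel functions \cite[\S10.20]{NIST} imply that for all large $\nu$,
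\begin{equation}\label{E:bessel}
\nu^{-1}e^{-S(x,\nu)}\le J_\nu(x)\le e^{-S(x,\nu)}\quad(0<x\le\nu),\qquad
|H_\nu^{(1,2)}(x)|\le e^{S(x,\nu)}\quad(x>0).
\end{equation}
Given $\tau<R$, split $f=f^<+f^>$ into the angular components with $\nu\le\tau k$ and with $\nu>\tau k$. We need two facts, in which $o(1)$ refers to $k\to\infty$.

\emph{(a) If $\supp f\subset\bar B(0,s)$ and $s<\tau$, then}
\[
\|B_kf^>\|+\|A_kf^>\|\le e^{-k(S(s,\tau)-o(1))}\|f\| .
\]
Indeed, for $\nu>\tau k$,
\[
S(ks,\nu)-S(k\tau,\nu)=\int_s^\tau\sqrt{\nu^2/t^2-k^2}\,dt\ge\frac\nu\tau S(s,\tau).
\]
We also have $\|a_l\|\le\sigma_\nu(s)\|f\|$, $\sup|a_l|\le C\nu^d\|a_l\|$, and $|z|\ge\tau$ on $\Gamma$. By \eqref{E:bessel}, both $\|a_l\|$ and the $l$-th term of \eqref{E:multipole} on $\Gamma$ are at most $C\nu^Ce^{-\nu S(s,\tau)/\tau}\|f\|$. Summation gives (a).

\emph{(b) Let $f$ be supported in $B(0,R)$, and let $0<s\le\tau$. There is $f'$ supported in $\bar B(0,s)$ with}
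\[
B_kf'=B_kf^<,\qquad A_kf'=A_kf^<,\qquad\|f'\|\le e^{k(S(s,\tau)+o(1))}\|B_kf^<\| .
\]
It suffices to show that $\sigma_\nu(s)\ge e^{-k(S(s,\tau)+o(1))}$ for all $\nu\le\tau k$. For large $\nu$, restrict the integral defining $\sigma_\nu(s)$ to $m-1\le kt\le m$, where $m=\min(\nu,ks)$, and use \eqref{E:bessel}. For the finitely many remaining $\nu$ we have $\sigma_\nu(s)^2\ge1/(Ck)$.

\emph{Proof that $c_*\ge S(r,\rho)$.} Let $r<\tau<\rho$. The ball $\bar B(0,\tau)$ satisfies the visibility condition, so it has an admissible exponent $c_\tau>0$ by Theorem~\ref{T:estimate}. For $f\in L^2(K)$, apply that estimate to the source $f'$ given by (b) with $s=\tau$:
\[
\|B_kf^<\|\le C\|A_kf^<\|+e^{-k(c_\tau-o(1))}\|B_kf^<\| .
\]
For large $k$ the last term is absorbed. Then (a), with $s=r$, gives
\[
\|B_kf\|\le C\|A_kf\|+e^{-k(S(r,\tau)-o(1))}\|f\| .
\]
For bounded $k$ estimate \eqref{E:estimate} is trivial. Letting $\tau\uparrow\rho$ proves the inequality.

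\emph{Proof that $c_*\le S(r,\rho)$.} Let $\rho<s<\tau<R$. Take a nonzero $\chi\ge0$ in $C_0^\infty(B(0,s)\cap\{y_d<-\rho\})$, and put $f(y)=\chi(y)e^{iky_1}$. As $k\to\infty$,
\[
\|B_kf\|^2\to(2\pi)^{-d}\int_{\xi_1=0}|\hat\chi|^2>0 .
\]
For $z\in\Gamma$, $U_\pm(z)$ is an oscillatory integral with phase $k(y_1\pm|z-y|)$. Its amplitude is $O(k^{(d-1)/2})$ together with all derivatives. Since $z_d-y_d$ is bounded below on $\Gamma\times\supp\chi$, so is $\partial_{y_1}(y_1\pm|z-y|)$. Integration by parts gives $\|A_kf\|\to0$.

By (a), both limits persist for $f^<$. By (b), they persist for a source $f'\in L^2(K)$ with $\|f'\|\le e^{k(S(r,\tau)+o(1))}$. So no $c>S(r,\tau)$ is admissible. Let $\tau\downarrow\rho$.
\end{proof}

\begin{remark}\normalfont
The last construction also shows that visibility is needed. Suppose that a line through an interior point of $K$ misses $\bar\Gamma$. Take $\chi$ supported near that point, and let the oscillation run along the line. Then \eqref{E:estimate} fails, even with $e^{-ck}$ replaced by an arbitrary function tending to zero.
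\end{remark}

\begin{remark}\normalfont
Our results have some limitations. The filter \eqref{E:filter} must be precomputed and is not in closed form. Exact recovery is obtained as a limit, and we do not claim a finite exact formula. An admissible $c$ can be computed from the proof of Lemma~\ref{L:split}, but the constants $C$ in \eqref{E:estimate} and \eqref{E:fsharp} come from compactness arguments. We have not tested the procedure numerically.
\end{remark}

\end{document}
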